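\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\bbP}{\mathbb P}\newcommand{\bbQ}{\mathbb Q}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bB}{\mathbf B}\newcommand{\bG}{\mathbf G}\newcommand{\bP}{\mathbf P}
\newcommand{\bL}{\mathbf L}\newcommand{\one}{\mathbf 1}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\W}{\mathrm W}\newcommand{\GW}{\mathrm{GW}}\newcommand{\KW}{\mathrm{KW}}
\newcommand{\KQ}{\mathrm{KQ}}\newcommand{\KH}{\mathrm{KH}}\newcommand{\rK}{\mathrm K}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Th}{Th}\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\rk}{rk}
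\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\stair}[3]{\begin{tikzpicture}[scale=.4,y=-1cm]
\foreach \rr/\cc in {1/1,1/3,2/2,3/1}{\fill[black!30] (\cc-1,\rr-1) rectangle (\cc,\rr);}
\foreach \rr/\cc in {1/1,1/2,1/3,2/1,2/2,3/1}{\draw (\cc-1,\rr-1) rectangle (\cc,\rr);}
\draw[line width=2pt] (0,3)--(#3,3)--(#3,2)--(#2,2)--(#2,1)--(#1,1)--(#1,0)--(3,0);
\end{tikzpicture}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{maintheo}{Main Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{nota}[theo]{Notation}
\newtheorem{conv}[theo]{Convention}

\title{Witt groups of Schubert varieties in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

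\begin{document}

\begin{abstract}
We determine the Witt groups of every Schubert variety in a Grassmannian, and of every union of such varieties. For a Schubert variety they are free over the Witt ring of the base, on the Young diagrams that are \emph{even inside} the given shape. For a union they are sums of generalized cohomology groups of explicit simplicial complexes, and every finite complex occurs. The same formulas hold in all cominuscule flag varieties.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Chow groups of a union of Schubert cells have one generator for each cell, whichever cells are chosen. Witt groups behave differently. Balmer and Calm\`es~\cite{BC12} showed that most cells of a Grassmannian cancel one another, and that the remaining ones, indexed by even Young diagrams, give a basis of the total Witt group. The cancellation depends on which cells are present. Their theorem therefore leaves open the Witt groups of the Schubert varieties themselves, most of which are singular. We compute these groups here.

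\begin{maintheo}[See Theorems~\ref{main} and~\ref{comin}, and Section~\ref{s:cor}]
Let $X$ be a regular, noetherian, separated $\bbZ[\frac12]$-scheme of finite dimension. Let $\cV$ be a vector bundle on $X$ with a complete flag, let $G=\Gr_X(d,\cV)$, and let $\Delta$ be the determinant of the tautological bundle. Fix $t\in\bbZ$ and a line bundle $K$ on~$X$.
\begin{enumerate}[\rm(a)]
\item For every Schubert variety $Y_\lambda\subset G$, we have
\[
\W^i(Y_\lambda,\Delta^t\otimes K)\ \cong\bigoplus_{\nu\text{ even in }\lambda}\W^{i-|\nu|}(X,K\otimes D_\nu),
\]
where the $D_\nu$ are explicit line bundles on $X$. The push-forwards of the unit forms of the desingularized $Y_\nu$, for the same $\nu$ and both parities of $t$, are a basis of the total Witt group of $G$ with support in~$Y_\lambda$.
\item For every union $Y$ of Schubert varieties, there are explicit finite pointed complexes $\Theta_\mu$ such that
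\[
\W^i(Y,\Delta^t\otimes K)\ \cong\ \bigoplus_\mu\big[\Theta_\mu\,,\,\Sigma^{i-|\mu|}\bL(X,K\otimes D_\mu)\big],
\]
where $\bL$ is the spectrum whose homotopy groups are the Witt groups. A dual formula gives the Witt groups with support in any locally closed union of cells. The suspension of every finite simplicial complex occurs as some~$\Theta_\mu$.
\item These formulas hold in every cominuscule flag variety. This adds quadrics, spinor varieties, Lagrangian Grassmannians, the Cayley plane and the Freudenthal variety.
\end{enumerate}
\end{maintheo}

Our diagrams record dimension, so $Y_\lambda$ has relative dimension $|\lambda|$. Colour the boxes like a checkerboard, the upper left box being white if $t$ is odd and black if $t$ is even. A diagram $\nu\subset\lambda$ is \emph{even in}~$\lambda$ if no white box of $\lambda$ can be added to it and no white box can be removed from it. See Figure~\ref{fig}. When $\lambda$ is the whole rectangle, these are the complements of the even diagrams of~\cite{BC12}, and part~(a) is the main theorem of that paper. By part~(b), freeness does not extend to reducible~$Y$: over the real numbers, torsion of every order occurs.

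\begin{figure}[ht]
\centering
\stair000\quad\stair220\quad\stair320\quad\stair311\quad\stair221\quad\stair321
\caption{The six diagrams even in $\lambda=(3,2,1)$ for $t=0$. Each lies to the upper left of the thick line. There are none for $t=1$.}\label{fig}
\end{figure}

For Grassmannians we prove a stronger statement. Theorem~\ref{main} is a decomposition over any quasi-compact quasi-separated base, with no assumption on regularity or on the prime~$2$. It holds for every motivic ring spectrum whose Thom twists depend only on the rank and on the determinant modulo squares. In particular it computes Hermitian $\rK$-theory.

\smallbreak

The theorem of~\cite{BC12} has been extended in several ways. Huang and Xie~\cite{HX1} lifted it to Hermitian $\rK$-theory; see also \cite{Ro2,SX}. Wendt~\cite{We} treated Chow--Witt rings and products, and Yang~\cite{Ya} decomposed the Milnor--Witt motive. Split quadrics were studied by Nenashev~\cite{Ne}, spinor varieties by Hudson, Martirosian and Xie~\cite{HMX}, and Lagrangian Grassmannians in \cite{Ma,HX2}. Zibrowius~\cite{Zi} computed the Witt groups of all complex cominuscule varieties. These works concern the homogeneous variety as a whole. To our knowledge, the Witt groups of its general Schubert varieties have not been computed, even over a field.

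The checkerboard is not new. It encodes Ehresmann's incidence numbers for real Grassmannians \cite{Eh,CK}, and it describes the operation $\mathrm{Sq}^2$ in \cite{We,Ya}. Our partition of the diagrams into blocks appears in~\cite{Ya}. Incidence numbers, however, give only the first differential in the spectral sequence of the cell filtration. Witt groups are $4$-periodic, so there is room for further differentials and for extensions between different blocks. We show that the blocks split off, for all unions of cells at once.

There are two constructions of this splitting. In a Grassmannian, we desingularize the closure of a block by a smooth family, over a product of projective lines, of the varieties used in~\cite{BC12}. The twist is odd on each of these lines. Such lines have no Witt groups, a fact exploited earlier by Calm\`es and Fasel~\cite{CF}. In the other types we take a Bott--Samelson resolution, whose canonical bundle may have the wrong parity. We push forward a \emph{degenerate} form from it, and use Frobenius splitting to see that the result is non-degenerate.

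\smallbreak

Section~\ref{s:comb} contains the combinatorics and a formal splitting criterion. Section~\ref{s:coh} recalls the motivic formalism and compares it with Witt groups of singular schemes. The desingularizations are built in Section~\ref{s:des} and used in Section~\ref{s:main}. Section~\ref{s:comin} treats the cominuscule varieties. The statements about Witt groups are deduced in Section~\ref{s:cor}.

\section{Checkered diagrams}\label{s:comb}

We work with an abstract frame, so that this section applies to all types.

\begin{defi}
A \emph{checkered frame} is a finite poset $\Phi$ whose elements, called \emph{boxes}, are coloured black or white in such a way that no white box covers a white box. A \emph{diagram} is a lower set $\nu\subset\Phi$, and $|\nu|$ is its cardinality. The maximal elements of $\nu$ are its \emph{removable} boxes. The minimal elements of $\Phi\smallsetminus\nu$ are its \emph{addable} boxes.
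\end{defi}

\begin{exam}\label{rect}
Let $d,e\geq1$ and $t\in\bbZ$. Give $\Phi=\{1,\dots,d\}\times\{1,\dots,e\}$ the product order, and let $(k,l)$ be white if $l-k+t$ is odd. The diagrams are the Young diagrams with at most $d$ rows and $e$ columns.
\end{exam}

\begin{defi}
A diagram $\mu$ is \emph{reduced} if it has no white removable box. We then write $A(\mu)$ for the set of its white addable boxes, and $\mu^+=\mu\cup A(\mu)$. The \emph{block} of $\mu$ consists of the diagrams $\mu\cup S$ with $S\subset A(\mu)$.
\end{defi}

\begin{lemm}\label{blocks}
The white removable boxes of $\mu\cup S$ are those of $S$, and its white addable boxes are those of $A(\mu)\smallsetminus S$. Every diagram lies in exactly one block.
\end{lemm}

\begin{proof}
Adding or removing a white box $x$ can change the status only of $x$, of the boxes covering $x$, and of the boxes covered by $x$. All of these except $x$ are black. This proves the first assertion. It also shows that removing all white removable boxes from a diagram $\nu$ gives a reduced diagram. This is the only reduced diagram whose block contains~$\nu$.
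\end{proof}

\begin{defi}
A family of diagrams is \emph{closed} if it contains all subdiagrams of its members. It is \emph{locally closed} if it has the form $\cC=\cI\smallsetminus\cI'$ with $\cI'\subset\cI$ closed.

Let $\mu$ be reduced and $\cI$ closed. If $\mu\notin\cI$, let $\Theta_\mu(\cI)$ be a point. If $\mu\in\cI$, consider the simplicial complex
\[
\cK_\mu(\cI)=\{S\subset A(\mu)\mid\mu\cup S\in\cI\},
\]
and let $\Theta_\mu(\cI)$ be the mapping cone of $|\cK_\mu(\cI)|_+\to S^0$. This is the unreduced suspension of the complex, and is $S^0$ if the complex has no vertex. For $\cC=\cI\smallsetminus\cI'$ we put $\Theta_\mu(\cC)=\Theta_\mu(\cI)/\Theta_\mu(\cI')$. This space depends only on $\cC$. Besides the base point, it has one cell of dimension $|S|$ for each $\mu\cup S\in\cC$.
\end{defi}

\begin{defi}
For diagrams $\kappa\subset\lambda$, write $[\kappa,\lambda]=\{\nu\mid\kappa\subset\nu\subset\lambda\}$. A diagram $\nu\in[\kappa,\lambda]$ is \emph{even in $\lambda/\kappa$} if no white box of $\lambda\smallsetminus\kappa$ is addable or removable for $\nu$. We omit $\kappa$ when it is empty.
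\end{defi}

\begin{lemm}\label{interval}
Each block contains at most one diagram $\nu$ even in $\lambda/\kappa$. The space $\Theta_\mu([\kappa,\lambda])$ is the sphere $S^{|\nu|-|\mu|}$ if the block of $\mu$ contains such a $\nu$, and is contractible otherwise.
\end{lemm}

\begin{proof}
We may assume that the block meets $[\kappa,\lambda]$. The intersection consists of the $\mu\cup S$ with $S_0\subset S\subset S_1$, where $S_0=\kappa\smallsetminus\mu$ and $S_1=A(\mu)\cap\lambda$. By Lemma~\ref{blocks}, such a diagram is even exactly when $S_0=S=S_1$. If $S_0=S_1$, the space has a single cell. Otherwise it is the quotient of the suspension of the simplex on $S_1$ by that of the subcomplex $\{S\subset S_1\mid S_0\not\subset S\}$, or by the base point if $S_0=\emptyset$. Both complexes are cones on any vertex of $S_1\smallsetminus S_0$.
\end{proof}

\begin{defi}
Let $F$ be a functor from the poset of closed families to a stable $\infty$-category $\cD$. We call $F$ \emph{additive} if $F(\emptyset)=0$ and $F(\cI\cup\cI')$ is always the push-out of $F(\cI)$ and $F(\cI')$ over $F(\cI\cap\cI')$. For $\cI'\subset\cI$, the cofibre of $F(\cI')\to F(\cI)$ then depends only on $\cC=\cI\smallsetminus\cI'$, and is denoted by~$F(\cC)$.
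\end{defi}

For example, $\Theta_\mu\otimes z$ is additive for every object $z$ of $\cD$. By induction on $|\cI|$, a morphism of additive functors is an equivalence as soon as it is one on each singleton~$\{\nu\}$.

\begin{prop}\label{criterion}
For $\mu$ reduced, put $\cU_\mu=\{\nu\mid A(\mu)\subset\nu\subset\mu^+\}$. Let $F$ be an additive functor with the following properties.
\begin{enumerate}[\rm(i)]
\item $F(\{\nu\smallsetminus x,\nu\})=0$ whenever $x$ is a white removable box of $\nu$.
\item For each reduced $\mu$, the morphism $F(\cU_\mu)\to F(\{\mu^+\})$ has a section.
\end{enumerate}
Then $F\simeq\bigoplus_{\mu\text{ reduced}}\Theta_\mu\otimes F(\{\mu\})$.
\end{prop}

\begin{proof}
Fix $\mu$ and put $A=A(\mu)$. Let $P_\nu(\cI)$ be $S^0$ if $\nu\in\cI$, and a point otherwise. By Yoneda's lemma, morphisms $P_\nu\otimes z\to F$ correspond to morphisms $z\to F([\emptyset,\nu])$. The homotopy colimit of the $P_{\mu\cup S}(\cI)$ over the non-empty $S\subset A$ is $|\cK_\mu(\cI)|_+$. Hence $\Theta_\mu$ is the total cofibre of the cube $S\mapsto P_{\mu\cup S}$.

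A morphism $\Theta_\mu\otimes z\to F$ is therefore a morphism from $z$ to the total fibre of the cube $S\mapsto F([\emptyset,\mu\cup S])$, or equivalently from $\Sigma^{|A|}z$ to its total cofibre. By additivity, this total cofibre is $F(\cU_\mu)$. We obtain a bijection
\[
\Hom(\Theta_\mu\otimes z,F)\ \cong\ \Hom\big(\Sigma^{|A|}z,F(\cU_\mu)\big).
\]
By naturality it has the form $\varphi\mapsto\varphi(\cU_\mu)\circ(u\otimes z)$, for a universal stable map $u:S^{|A|}\to\Theta_\mu(\cU_\mu)$. Since $\cU_\mu$ meets the block only in $\mu^+$, the target of $u$ is $\Theta_\mu(\{\mu^+\})=S^{|A|}$. Surjectivity in the case where $\cD$ is the category of spectra, $z$ is the sphere and $F=\Theta_\mu$ shows that $u$ has degree~$\pm1$.

Take $z=\Sigma^{-|A|}F(\{\mu^+\})$. The section in (ii) gives a morphism $\varphi_\mu:\Theta_\mu\otimes z\to F$ which is an equivalence on $\{\mu^+\}$. Both functors vanish on the pairs in (i), the source by Lemma~\ref{interval}. So if $\varphi_\mu$ is an equivalence on $\{\nu\}$, it is one on $\{\nu\smallsetminus x\}$. It is thus an equivalence on every singleton of the block, and in particular $z\simeq F(\{\mu\})$. Its source vanishes on all other singletons. By Lemma~\ref{blocks}, the sum of the $\varphi_\mu$ is an equivalence.
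\end{proof}

\section{Compact supports and Witt groups}\label{s:coh}

\begin{conv}
The base $X$ is quasi-compact and quasi-separated, and $X$-schemes are separated and finitely presented. When we call $X$ \emph{regular}, we also assume it noetherian, separated and of finite Krull dimension. For line bundles, $\equiv$ means isomorphism up to a square. Pull-backs from $X$ are left implicit.
\end{conv}

Let $E$ be an $E_\infty$-ring in the stable motivic category $\SH(X)$. For an $X$-scheme $T$, let $\cD(T)$ be the category of modules in $\SH(T)$ over the pull-back of $E$, with unit~$\one$. For $r\in\bbZ$ and a line bundle $L$ on $T$, we write $\tw{r,L}$ for the tensor product with $\Sigma^{2r-2,r-1}\Th(L)$, and $\tw r=\tw{r,\cO}$.

\begin{defi}
We call $E$ \emph{$\mathrm{SL}^c$-orientable} if $E\otimes\Th(\xi)\simeq\one\tw{r,L}$ in $\cD(T)$ whenever $T$ is smooth over $X$ and $\xi$ is a vector bundle of rank $r$ on $T$ with $\det\xi\equiv L$. No compatibility between these equivalences is required.
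\end{defi}

From now on $E$ is $\mathrm{SL}^c$-orientable. On smooth $X$-schemes, the twist $\tw{r,L}$ then depends only on $L$ modulo squares, and $\tw{r,L}\tw{r',L'}\simeq\tw{r+r',L\otimes L'}$. If the Hopf map $\eta$ is invertible on $E$, then $\tw r\simeq\Sigma^r$.

We use the six operations on $\cD(-)$; see \cite{CD,Ho}. Besides base change and the projection formula, we need the following facts.
\begin{itemize}
\item For complementary open and closed immersions $j$ and $\iota$, there is a fibre sequence $j_!j^*\to\mathrm{id}\to\iota_*\iota^*$. In particular, nilpotents play no role.
\item If $f$ is proper, then $f_!=f_*$.
\item If $g$ is a smooth morphism of relative dimension $r$ between smooth $X$-schemes, then $g^!\simeq g^*\tw{r,\omega_g}$. Here $\omega_g$ is the relative canonical bundle.
\item If $a$ is an \emph{affine fibration}, meaning a Zariski locally trivial fibration in affine spaces, then the counit $a_!a^!\to\mathrm{id}$ is an equivalence.
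\end{itemize}

\begin{defi}
For $\pi:Y\to X$ and a line bundle $L$ on $Y$, the \emph{cohomology with compact supports} is the object $M(Y,L)=\pi_!\one\tw{0,L}$ of $\cD(X)$.
\end{defi}

For $Y'\subset Y$ closed, there is a fibre sequence $M(Y\smallsetminus Y',L)\to M(Y,L)\to M(Y',L)$. The next lemma is well known.

\begin{lemm}\label{line}
Suppose that $\eta$ is invertible on $E$. Let $p:P\to T$ be the projective bundle of a rank two bundle on a smooth $X$-scheme, and let $N$ be a line bundle of odd degree on the fibres. Then $M(P,N)=0$.
\end{lemm}

\begin{proof}
We show that $p_*\one\tw{0,N}=0$. This is local on $T$, so we may take $P=\bbP^1_T$ and $N\equiv\cO(1)$. The object is then the function spectrum from the Thom space of $\cO(1)$ to $E$. By purity for a line in the plane, this Thom space is $\bbP^2/\mathbb A^2$, which is a suspension of the cone of~$\eta$.
\end{proof}

\begin{exam}\label{KW}
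By \cite[\S8]{CHN}, every $X$ carries $E_\infty$-rings $\KQ$ and $\KW$. They are stable under base change, and $\KW=\KQ[\eta^{-1}]$; for this last point see \cite[\S2]{KRO}. They represent the $\mathbb A^1$-localizations of the Karoubi (non-connective) versions of symmetric Grothendieck--Witt theory and L-theory. Twisting by $\Th(\xi)$ amounts to using the duality with values in $\det\xi\,[\rk\xi]$, so both are $\mathrm{SL}^c$-orientable. On regular schemes they represent Grothendieck--Witt theory and L-theory themselves. When $2$ is invertible, we write $\bL(T,L)$ for the L-theory spectrum, so that $\pi_{-i}\bL(T,L)$ is Balmer's Witt group $\W^i(T,L)$.
\end{exam}

\begin{prop}\label{compare}
Let $X$ be regular over $\bbZ[\frac12]$ and let $E=\KW$. Let $G$ be smooth and projective over $X$, of relative dimension $\delta$ and with canonical bundle $\omega$. Let $L$ and $K$ be line bundles on $G$ and $X$ respectively.
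\begin{enumerate}[\rm(a)]
\item If $Y$ is closed in an open subscheme $U\subset G$, then
\[
\W^i_Y(U,\omega\otimes L\otimes K)\cong\Hom_{\cD(X)}\big(M(Y,L),\one\tw{i-\delta,K}\big).
\]
\item Let $Y\subset G$ be closed. Suppose that $Y$ and $G\smallsetminus Y$ have finite filtrations by closed subschemes whose strata are affine fibrations over $X$. Then
\[
\W^i(Y,L\otimes K)\cong\Hom_{\cD(X)}\big(\one,M(Y,L)\tw{i,K}\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\iota:Y\to U$ and $\pi:U\to X$ be the given morphisms. As $U$ is regular, the left side is $\Hom(\one,\iota^!\one\tw{i,\omega\otimes L\otimes K})$. This equals $\Hom(\one\tw{0,L},\iota^!\pi^!\one\tw{i-\delta,K})$, and we conclude by adjunction.

(b) Since $Y$ is proper and $\KW$ is stable under base change, the right side is the twisted $\KW$-cohomology of $Y$. Karoubi L-theory $\mathbb L$ is already homotopy invariant on $\bbZ[\frac12]$-schemes, by \cite[\S2]{KSW} and Zariski descent. So the right side is $\pi_{-i}\mathbb L(Y,L\otimes K)$. The cofibre of $\bL\to\mathbb L$ is the $\bbZ/2$-Tate spectrum of negative $\rK$-theory; see \cite[8.14]{Sc} and \cite[\S1]{KSW}. It suffices to show that the groups $\rK_m(Y)$ are uniquely $2$-divisible for $m<0$.

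Homotopy $\rK$-theory is represented by an oriented periodic motivic spectrum which is stable under base change~\cite{Ci}. By localization, $\KH(Y)$ and the fibre of $\KH(G)\to\KH(Y)$ are finite extensions of copies of $\rK(X)$, so both are connective. Hence $\KH_m(Y)=0$ for $m<0$, and $\rK_0(G)\to\KH_0(Y)$ is onto. This map factors through $\rK_0(Y)$. For $m<0$, the group $\rK_m(Y)$ is therefore the $m$-th homotopy group of the fibre of $\rK(Y)\to\KH(Y)$. These homotopy groups are $\bbZ[\frac12]$-modules because $2$ is invertible on~$Y$, by \cite{Wei} and Zariski descent.
\end{proof}

\begin{rema}\label{cell}
In (a), let $Y$ be an affine fibration over $X$ of relative dimension $r$, with $\omega_{Y/X}\otimes L\equiv D$ for a line bundle $D$ on $X$. Then $M(Y,L)\simeq\one\tw{-r,D}$. So $\W^{\delta-r}_Y(U,\omega\otimes L\otimes D)$ is a free $\W(X)$-module of rank one, and its generators correspond to the equivalences $M(Y,L)\to\one\tw{-r,D}$. By d\'evissage~\cite{Gi} and homotopy invariance, the push-forward of any non-degenerate rank one form on $Y$ is a generator.
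\end{rema}

\section{Desingularization of a block}\label{s:des}

Let $d,e\geq1$ and $n=d+e$. Fix a complete flag $0=\cV_0\subset\dots\subset\cV_n=\cV$ of subbundles on $X$. Put $G=\Gr_X(d,\cV)$ and $L=\Delta^t$, and use the frame of Example~\ref{rect}.

\begin{nota}
To a diagram with row lengths $\nu_1\geq\dots\geq\nu_d$ we attach the set
\[
I_\nu=\{\nu_k+d+1-k\mid1\leq k\leq d\}\subset\{1,\dots,n\}
\]
and the function $h_\nu(j)=|I_\nu\cap[1,j]|$. The \emph{Schubert cell} $C_\nu$ parameterizes the $\cP\subset\cV$ for which each map $\cP\to\cV/\cV_j$ has locally free cokernel and kernel of rank $h_\nu(j)$. It is an affine fibration over $X$ of relative dimension $|\nu|$. For a locally closed family $\cC$, we write $Y_\cC$ for the union of the corresponding cells. The \emph{Schubert variety} $Y_\nu=Y_{[\emptyset,\nu]}$ is given by the conditions $\rk(\cP\cap\cV_j)\geq h_\nu(j)$.

The \emph{label} of the box $(k,l)$ is $j=d+l-k$. Adding this box replaces $j$ by $j+1$ in $I_\nu$, and so lowers $h_\nu(j)$ by one. We call an integer $j$ \emph{white} if $j+d+t$ is odd. A box then has the colour of its label.
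\end{nota}

For the rest of this section, fix a reduced diagram $\mu$, and identify $A=A(\mu)$ with its set of labels. Write $I_\mu$ as a union of maximal intervals of integers,
\[
I_\mu=(r_1,j_1]\cup\dots\cup(r_k,j_k],\qquad 0\leq r_1<j_1<r_2<\dots<j_k\leq n.
\]
The removable boxes are labelled by the non-zero $r_a$, which are therefore black. The addable boxes are labelled by the $j_a<n$. Put $d_a=h_\mu(j_a)$ and $d_0=0$, so that $d_a-d_{a-1}=j_a-r_a$.

\begin{defi}
Let $\Pi_\mu$ be the scheme of complete flags $\cV'_\bullet$ with $\cV'_j=\cV_j$ for $j\notin A$. No two elements of $A$ are consecutive, so
\[
\Pi_\mu=\prod_{j\in A}\bbP(\cV_{j+1}/\cV_{j-1})\qquad\text{(product over $X$)}.
\]
For $S\subset A$, let $\Pi^S_\mu$ be the cell where $\cV'_j\neq\cV_j$ exactly for $j\in S$. Let $\Pi_{\mu,\cC}$ be the union of the $\Pi^S_\mu$ with $\mu\cup S\in\cC$. It is closed if $\cC$ is closed. Finally put
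\[
N_\mu=\bigotimes_{j_a\text{ white}}\det\cV'_{j_a}\quad\text{on }\Pi_\mu,
\qquad
D_\mu=\bigotimes_{j_a\text{ white}}\det\cV_{j_a}\quad\text{on }X.
\]
The bundle $N_\mu$ has degree $-1$ on each factor of $\Pi_\mu$, and restricts to $D_\mu$ on $\Pi_\mu^\emptyset=X$.
\end{defi}

\begin{defi}
Let $Z_\mu$ parameterize a flag $\cV'_\bullet$ in $\Pi_\mu$ together with subbundles $\cP_1\subset\dots\subset\cP_k$ such that $\rk\cP_a=d_a$ and $\cP_a\subset\cV'_{j_a}$. We have proper morphisms
\[
G\xleftarrow{\ f\ }Z_\mu\xrightarrow{\ g\ }\Pi_\mu,
\]
which retain $\cP_k$ and $\cV'_\bullet$ respectively.
\end{defi}

Thus $Z_\mu$ is the desingularization, as in \cite[\S\S1--2]{BC12}, of the Schubert variety of $\mu$ relative to the flag $\cV'_\bullet$ over the base $\Pi_\mu$. The morphism $g$ is a tower of Grassmann bundles $\Gr(d_a-d_{a-1},\cV'_{j_a}/\cP_{a-1})$, where $\cP_0=0$. It is smooth of relative dimension~$|\mu|$.

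\begin{lemm}\label{canonical}
We have $\omega_g\otimes f^*L\equiv g^*N_\mu$.
\end{lemm}

\begin{proof}
Put $\Delta_a=\det\cP_a$. The Grassmannian of rank $m$ subbundles $\mathcal S\subset\mathcal W$ has canonical bundle $(\det\mathcal S)^{\rk\mathcal W}\otimes(\det\mathcal W)^{-m}$. So the $a$-th step of the tower contributes
\[
\Delta_a^{\,j_a-d_{a-1}}\otimes\Delta_{a-1}^{\,d_{a-1}-r_a}\otimes(\det\cV'_{j_a})^{r_a-j_a}.
\]
The integers $j_a-d_{a-1}$ and $r_a+d_a$ have the same parity. Setting $r_{k+1}=d+t$, we get
\[
\omega_g\otimes\Delta_k^t\ \equiv\ \bigotimes_{a=1}^k\Delta_a^{\,r_a+r_{a+1}}\otimes(\det\cV'_{j_a})^{r_a+j_a}.
\]
If $r_1=0$, then $\cP_1=\cV'_{j_1}$, and replacing $r_1$ by $d+t$ changes the right side by a square. Every non-zero $r_a$ is black. So we may replace all the $r_a$ by $d+t$, which gives the result.
\end{proof}

\begin{lemm}\label{strata}
Let $S\subset A$ and $\nu=\mu\cup S$.
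\begin{enumerate}[\rm(a)]
\item The morphism $f$ sends $g^{-1}(\Pi^S_\mu)$ into $Y_\nu$.
\item There is an open subscheme $Z^S\subset g^{-1}(\Pi^S_\mu)$, with underlying set $f^{-1}(C_\nu)$, such that $f:Z^S\to C_\nu$ is an isomorphism and $g:Z^S\to\Pi^S_\mu$ is an affine fibration.
\end{enumerate}
\end{lemm}

\begin{proof}
At a geometric point of $Z_\mu$, the space $\cP=\cP_k$ satisfies $\rk(\cP\cap\cV'_j)\geq h_\mu(j)$ for all $j$. For $j\in A$ we have
\begin{equation}\label{jump}
h_\mu(j-1)+1=h_\mu(j)=h_\mu(j+1).
\end{equation}
Moreover $h_\nu(j)=h_\mu(j)$ for $j\notin S$, and $h_\nu(j)=h_\mu(j-1)$ for $j\in S$. Over $\Pi^S_\mu$ we have $\cV_j=\cV'_j$ in the first case and $\cV_j\supset\cV'_{j-1}$ in the second. This proves~(a).

Let $Z^\circ\subset Z_\mu$ be the open subscheme where $\rk(\cP\cap\cV'_j)=h_\mu(j)$ for all $j$. There $\cP_a=\cP\cap\cV'_{j_a}$, so $Z^\circ$ is the Schubert cell of $\mu$ relative to $\cV'_\bullet$. It is an affine fibration over $\Pi_\mu$. Put $Z^S=Z^\circ\cap g^{-1}(\Pi^S_\mu)$.

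At a point of $f^{-1}(C_\nu)$, the equality $\rk(\cP\cap\cV'_j)=h_\mu(j)$ holds for $j\notin A$. By \eqref{jump} it then holds for $j\in A$, so the point lies in $Z^\circ$. On $Z^\circ$, again by~\eqref{jump},
\begin{equation}\label{recover}
\cV'_j=\cV_{j-1}+(\cP\cap\cV_{j+1})\qquad\text{for }j\in A.
\end{equation}
Hence $\cP\cap\cV_j$ equals $\cP\cap\cV_{j+1}$ where $\cV'_j=\cV_j$, and equals $\cP\cap\cV_{j-1}$ where $\cV'_j\neq\cV_j$. It follows that $f$ maps $Z^S$ to $C_\nu$, and that $Z^S$ is all of $f^{-1}(C_\nu)$. The inverse morphism $C_\nu\to Z^S$ is given by \eqref{recover} and $\cP_a=\cP\cap\cV'_{j_a}$.
\end{proof}

\section{Main result}\label{s:main}

We keep the notation of Section~\ref{s:des}. For a finite pointed complex $\Theta$ and an object $z$ of $\cD(X)$, we write $\iHom(\Theta,z)$ for the function object.

\begin{theo}\label{main}
Let $X$ be quasi-compact and quasi-separated, and let $E$ be $\mathrm{SL}^c$-orientable. For every locally closed family $\cC$, there is an equivalence in $\cD(X)$
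\begin{equation}\label{dec1}
M(Y_\cC,L)\ \simeq\bigoplus_{\mu\text{ reduced}}M(\Pi_{\mu,\cC},N_\mu)\tw{-|\mu|}.
\end{equation}
If $\eta$ is invertible on $E$, then
\begin{equation}\label{dec2}
M(Y_\cC,L)\ \simeq\bigoplus_{\mu\text{ reduced}}\iHom\big(\Theta_\mu(\cC),\one\tw{-|\mu|,D_\mu}\big).
\end{equation}
Both come from equivalences of additive functors with values in $\cD(X)^{\mathrm{op}}$, so they are compatible with all localization sequences.
\end{theo}

\begin{proof}
Fix a reduced $\mu$ and put $\mathcal N=\one\tw{-|\mu|,N_\mu}$ in $\cD(\Pi_\mu)$. By Lemma~\ref{canonical} we can choose an equivalence $f^*\one\tw{0,L}\simeq g^!\mathcal N$. The counit of adjunction then gives a morphism
\[
\tau:g_!f^*\one\tw{0,L}\longrightarrow\mathcal N.
\]
For a closed family $\cI$, put $Z_\cI=g^{-1}(\Pi_{\mu,\cI})$. By Lemma~\ref{strata}\,(a), the proper morphism $f$ sends $Z_\cI$ into $Y_\cI$. Pull-back along $f$, followed by the restriction of $\tau$ to $\Pi_{\mu,\cI}$, gives
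\[
\psi_\mu:M(Y_\cI,L)\longrightarrow M(Z_\cI,f^*L)\longrightarrow M(\Pi_{\mu,\cI},N_\mu)\tw{-|\mu|}.
\]
Since $\tau$ does not depend on $\cI$ and restriction to closed subsets is functorial, $\psi_\mu$ is a morphism of functors of $\cI$. Both sides are additive, by localization. To prove \eqref{dec1}, it suffices to check that $(\psi_\mu)_\mu$ is an equivalence on each singleton~$\{\nu\}$.

Write $\nu=\mu\cup S$ as in Lemma~\ref{blocks}, and $\{\nu\}=\cI\smallsetminus\cI'$. For $\mu'\neq\mu$, the scheme $\Pi_{\mu',\{\nu\}}$ is empty. For $\mu$ itself, we have $Z_{\cI'}\subset Z_\cI\cap f^{-1}(Y_{\cI'})\subset Z_\cI$. The complements of these two closed subsets of $Z_\cI$ are $g^{-1}(\Pi_\mu^S)$ and $Z^S$. The morphism induced by $\psi_\mu$ on $\{\nu\}$ therefore factors as
\[
M(C_\nu,L)\to M(Z^S,f^*L)\to M\big(g^{-1}(\Pi^S_\mu),f^*L\big)\xrightarrow{\tau}M(\Pi^S_\mu,N_\mu)\tw{-|\mu|}.
\]
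The first arrow is an equivalence by Lemma~\ref{strata}\,(b). The second is extension by zero from an open subscheme. Counits are compatible with composition, and the counit of a smooth morphism is compatible with base change. So the composite of the last two arrows is induced by the counit $a_!a^!\to\mathrm{id}$ of the morphism $a:Z^S\to\Pi^S_\mu$. It is an equivalence because $a$ is an affine fibration. This proves~\eqref{dec1}.

Now let $\eta$ be invertible. We apply Proposition~\ref{criterion} to $F(\cI)=M(\Pi_{\mu,\cI},N_\mu)$, with values in $\cD(X)^{\mathrm{op}}$. A pair as in condition~(i) lies in a single block. If this is not the block of $\mu$, the corresponding scheme is empty. Otherwise it is $\Pi_\mu^S\times_X\bbP(\cV_{j+1}/\cV_{j-1})$ for some $j\in A\smallsetminus S$, and Lemma~\ref{line} applies. Condition~(ii) holds because $F(\cU_\mu)=F(\{\mu^+\})$, while $F$ vanishes on the singletons of the other blocks. Since $F(\{\mu\})=\one\tw{0,D_\mu}$, we obtain
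\[
M(\Pi_{\mu,\cC},N_\mu)\simeq\iHom\big(\Theta_\mu(\cC),\one\tw{0,D_\mu}\big),
\]
and \eqref{dec2} follows.
\end{proof}

\section{Cominuscule varieties}\label{s:comin}

In this section $X$ is regular over $\bbZ[\frac12]$ and $E=\KW$.

\begin{nota}
Let $\bG$ be a split simple adjoint group over $\bbZ$, with Borel subgroup $\bB$. Let $\bP\supset\bB$ be a \emph{cominuscule} parabolic subgroup, that is, the maximal parabolic subgroup of a simple root with coefficient one in the highest root. Let $\varpi$ be the corresponding fundamental weight and $\rho$ the half-sum of the positive roots.

Fix a $\bB$-torsor over $X$. It is Zariski locally trivial. Let $G\to X$ be the associated bundle with fibre $\bG/\bP$, of relative dimension $\delta$ and with canonical bundle $\omega$. Let $L=\cO(t)$, where $\cO(1)$ is the line bundle of the Schubert divisor. In type~A, this is the situation of Section~\ref{s:des}, up to squares and line bundles from~$X$.

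Let $\Phi$ be the set of positive roots $\beta$ with $\tw{\varpi,\beta^\vee}>0$, with the usual order on roots. The map $w\mapsto\{\beta>0\mid w\beta<0\}$ identifies the minimal coset representatives, with the Bruhat order, with the diagrams in $\Phi$, ordered by inclusion \cite{Pr,TY}. Removing a box $\beta$ replaces $w$ by $ws_\beta$. We use the notation $C_\nu$, $Y_\nu$ and $Y_\cC$ as before. We call $\beta$ \emph{white} if the integer
\[
c_\beta=\tw{t\varpi-\rho,\beta^\vee}
\]
is even. In type A, this is the colouring of Example~\ref{rect}.
\end{nota}

\begin{lemm}
The poset $\Phi$ is a checkered frame.
\end{lemm}

\begin{proof}
In the simply laced case, $c_\beta=t-\mathrm{ht}(\beta)$, so the colours alternate along covers. In type $\mathrm B_n$, the poset is the chain
\[
e_1-e_2<\dots<e_1-e_n<e_1<e_1+e_n<\dots<e_1+e_2.
\]
The middle box is black, since $c_{e_1}=2t-2n+1$, and the colours alternate on each side of it. In type $\mathrm C_n$, the boxes are the $e_i+e_j$ with $i\leq j$. For $i<j$, such a box is white exactly when $j-i$ is even. Along a cover, $j-i$ changes by one, so one of the two boxes is black.
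\end{proof}

\begin{theo}\label{comin}
For each diagram $\nu$, there is a line bundle $D_\nu$ on $X$ whose pull-back to $C_\nu$ is $\omega_{C_\nu/X}\otimes L$. Modulo squares, it depends only on the block of $\nu$. With these bundles, the equivalence of additive functors \eqref{dec2} holds for~$G$.
\end{theo}

We shall check the two conditions of Proposition~\ref{criterion}. Fix a diagram $\nu$ and a reduced word for the corresponding Weyl group element. Let $f:Z\to\bG/\bP$ be the Bott--Samelson resolution of the Schubert variety. It is smooth and projective over $\bbZ$, and $f$ is $\bB$-equivariant. We recall the following facts from \cite{De} and \cite[\S\S1.4, 2.2, 3.2]{BK}.
\begin{enumerate}[(1)]
\item The morphism $f$ is an isomorphism over $C_\nu$. The complement of $f^{-1}(C_\nu)$ is a divisor $\partial Z=\sum_{\beta\in\nu}Z_\beta$ with smooth $\bB$-stable components. For $\beta$ removable, $f(Z_\beta)=Y_{\nu\smallsetminus\beta}$.
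\item We have $f^*\cO(1)\cong\cO\big(\sum\tw{\varpi,\beta^\vee}Z_\beta\big)$ and $\omega_Z^{-1}\cong\cO\big(\partial Z+\sum\tw{\rho,\beta^\vee}Z_\beta\big)$.
\item Over an algebraically closed field, $Y_\nu$ is normal.
\item Over an algebraically closed field of characteristic $p$, the variety $Z$ is Frobenius split by the $(p-1)$-st power of a section of $\omega_Z^{-1}$ with divisor $\partial Z+R$, where $R$ is effective. Consequently, for $q=p^m$ and any divisor $0\leq B\leq(q-1)(\partial Z+R)$, the map $\cO_Z\to\mathrm{Fr}^m_*\cO(B)$ is split injective.
\end{enumerate}

We keep the notation $f:Z\to G$ for the twist by the torsor. Two $\bB$-linearizations of a line bundle on the Bott--Samelson scheme differ by a character. So (2) gives a line bundle $D_\nu$ on $X$ such that
\begin{equation}\label{BS}
\omega_{Z/X}\otimes f^*L\otimes D_\nu^{-1}\ \cong\ \cO\Big(\sum_{\beta\in\nu}(c_\beta-1)Z_\beta\Big).
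\end{equation}
By (3), Zariski's main theorem and equivariance, $Z\to Y_\nu$ is an isomorphism on each geometric fibre over the cells of codimension at most one. A proper morphism which is a closed immersion on fibres is a closed immersion. Hence $f$ identifies the union of these cells with an open subscheme of $Z$. This open subscheme meets $Z_\beta$ in $C_{\nu\smallsetminus\beta}$ if $\beta$ is removable, and does not meet the other~$Z_\beta$.

\begin{lemm}\label{pair}
Let $\beta$ be a white removable box of $\nu$, and put $\nu'=\nu\smallsetminus\beta$. Then $D_{\nu'}\equiv D_\nu$ and $M(C_\nu\cup C_{\nu'},L)=0$.
\end{lemm}

\begin{proof}
The scheme $Y=C_\nu\cup C_{\nu'}$ is smooth over $X$ and contains $C_{\nu'}$ as a smooth divisor. By \eqref{BS}, we have $\omega_{Y/X}\otimes L\otimes D_\nu\equiv\cO(C_{\nu'})$. The adjunction formula gives $D_{\nu'}\equiv D_\nu$.

The canonical section of $\cO(C_{\nu'})$ defines a rank one form on $Y$, non-degenerate on $C_\nu$. The boundary of its class is the cone of $\cO\to\cO(C_{\nu'})$, which is the push-forward of a non-degenerate rank one form on $C_{\nu'}$; see \cite[\S4]{BC09}. Push this forward to an open subscheme of $G$ in which $Y$ is closed. The connecting homomorphism thus sends a generator to a generator, in the sense of Remark~\ref{cell}. Hence the connecting morphism $M(C_{\nu'},L)\to\Sigma M(C_\nu,L)$ is an equivalence.
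\end{proof}

The next proposition replaces the push-forward of the unit form. The idea of producing Cohen--Macaulay sheaves from a vanishing theorem for rounded divisors comes from Koll\'ar~\cite{Ko} and, in positive characteristic, from Patakfalvi and Schwede~\cite{PS}.

\begin{prop}\label{fund}
Let $U\subset G$ be the complement of the $Y_{\nu\smallsetminus\beta}$, for all white removable boxes $\beta$ of $\nu$. There is a class in $\W^{\delta-|\nu|}_{Y_\nu\cap U}(U,\omega\otimes L\otimes D_\nu)$ which restricts to a generator on~$C_\nu$.
\end{prop}

\begin{proof}
Consider the divisors
\[
\Gamma_+=\sum_\beta\Big\lfloor\frac{c_\beta}2\Big\rfloor Z_\beta,
\qquad
\Gamma_-=\sum_\beta\Big(\Big\lceil\frac{c_\beta}2\Big\rceil-1\Big)Z_\beta.
\]
Their sum is the divisor in \eqref{BS}, and $\Gamma_+-\Gamma_-$ is the sum of the $Z_\beta$ with $\beta$ white. So the inclusion $\cO(\Gamma_-)\to\cO(\Gamma_+)$ is a symmetric form on $\cO(\Gamma_-)$, with values in the line bundle \eqref{BS}. It degenerates along the white divisors. By Grothendieck duality, $Rf_*$ is a duality-preserving functor~\cite{CH}. We obtain a symmetric morphism
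\[
\theta:Rf_*\cO(\Gamma_-)\longrightarrow Rf_*\cO(\Gamma_+)
\]
for the duality with values in $\omega\otimes L\otimes D_\nu^{-1}[\delta-|\nu|]$. On $C_\nu$ it is the push-forward of a non-degenerate rank one form. By Remark~\ref{cell}, it remains to prove that $\theta$ is an isomorphism over~$U$.

This assertion is local on $X$, and the formation of $\theta$ commutes with base change. So it suffices to treat the untwisted situation over $\Spec\bbZ$. The cone of $\theta$ is a perfect complex, and its vanishing can be tested at closed points. We may therefore work over an algebraically closed field of characteristic $p>0$.

We claim that $R^if_*\cO(\Gamma_\pm)=0$ for $i>0$. Since $C_\nu$ is an affine space, $Z$ has an ample divisor supported on $\partial Z$. By (2), the bundle $f^*\cO(1)$ has a divisor with positive coefficients on all the $Z_\beta$. Adding or subtracting a large multiple of it, we find $f$-ample divisors $H_+$ and $H_-$ supported on $\partial Z$, with all coefficients positive and all coefficients negative respectively. Put $\Gamma=\frac12\sum c_\beta Z_\beta$ and
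\[
\Xi_\pm=(\Gamma-\Gamma_\pm+\varepsilon H_\pm)+\tfrac12R.
\]
The coefficients of $\Gamma-\Gamma_+$ are $0$ or $\frac12$, and those of $\Gamma-\Gamma_-$ are $1$ or $\frac12$. For small rational $\varepsilon>0$, the coefficients in the parenthesis therefore lie strictly between $0$ and $1$. By (2), the divisor $2\Gamma+R$ has the class of $f^*L$. So the $\bbQ$-divisor $\Gamma_\pm+\Xi_\pm$ is $f$-ample.

These properties persist under small changes of the coefficients of the $Z_\beta$ and of $R$. We may thus assume that all denominators are powers of $p$. For large $q=p^m$, the divisor $q\Xi_\pm$ is then integral and lies between $0$ and $(q-1)(\partial Z+R)$. By (4) and the projection formula, $\cO(\Gamma_\pm)$ is a direct summand of $\mathrm{Fr}^m_*\cO\big(q(\Gamma_\pm+\Xi_\pm)\big)$. The claim follows from Serre vanishing.

The source and target of $\theta$ are thus sheaves supported on $Y_\nu$. Each is the derived dual of the other, shifted by the codimension of $Y_\nu$. So both are maximal Cohen--Macaulay modules on $Y_\nu$. The cells of codimension one in $Y_\nu\cap U$ correspond to black boxes. Hence $\theta$ is an isomorphism outside a closed subset of codimension at least two in $Y_\nu\cap U$. Both sheaves have depth at least two along that subset, so $\theta$ is an isomorphism over~$U$.
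\end{proof}

\begin{proof}[Proof of Theorem~\ref{comin}]
The assertions on $D_\nu$ follow from \eqref{BS} and Lemma~\ref{pair}. Apply Proposition~\ref{criterion} to $F(\cI)=M(Y_\cI,L)$, with values in $\cD(X)^{\mathrm{op}}$. Condition~(i) is Lemma~\ref{pair}. For condition~(ii), take $\nu=\mu^+$ in Proposition~\ref{fund}. Its white removable boxes are those of $A(\mu)$, so $Y_\nu\cap U=Y_{\cU_\mu}$. By Proposition~\ref{compare}\,(a), the class constructed there is a morphism
\[
M(Y_{\cU_\mu},L)\longrightarrow\one\tw{-|\nu|,D_\nu}
\]
whose restriction to $M(C_\nu,L)$ is an equivalence. This gives a retraction in $\cD(X)$, hence a section in the opposite category. Finally, $F(\{\mu\})\simeq\one\tw{-|\mu|,D_\mu}$ by Remark~\ref{cell}.
\end{proof}

\section{Corollaries and examples}\label{s:cor}

Let $X$ be regular over $\bbZ[\frac12]$ and let $K$ be a line bundle on $X$. Let $G$ and $L$ be as in Section~\ref{s:des} or as in Section~\ref{s:comin}, with relative dimension $\delta$ and canonical bundle~$\omega$. In the first case, put $D_\nu=D_\mu$ for $\nu$ in the block of $\mu$. The isomorphisms below are linear over the Witt ring of $X$, since they come from equivalences of modules.

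\begin{coro}\label{general}
Let $\cC$ be a locally closed family, and let $U\subset G$ be an open subscheme in which $Y_\cC$ is closed. Then
\[
\W^i_{Y_\cC}(U,\omega\otimes L\otimes K)\cong\bigoplus_{\mu\text{ reduced}}\pi_{\delta-|\mu|-i}\big(\Theta_\mu(\cC)\wedge\bL(X,K\otimes D_\mu)\big).
\]
If $\cC$ is closed, then
\[
\W^i(Y_\cC,L\otimes K)\cong\bigoplus_{\mu\text{ reduced}}\big[\Theta_\mu(\cC)\,,\,\Sigma^{i-|\mu|}\bL(X,K\otimes D_\mu)\big].
\]
\end{coro}

\begin{proof}
Insert \eqref{dec2} into Proposition~\ref{compare}.
\end{proof}

\begin{coro}\label{schubert}
For diagrams $\kappa\subset\lambda$, and $U$ open with $Y_{[\kappa,\lambda]}$ closed in it, we have
\begin{align*}
\W^i(Y_\lambda,L\otimes K)&\ \cong\bigoplus_{\nu\text{ even in }\lambda}\W^{i-|\nu|}(X,K\otimes D_\nu),\\
\W^i_{Y_{[\kappa,\lambda]}}(U,\omega\otimes L\otimes K)&\ \cong\bigoplus_{\nu\text{ even in }\lambda/\kappa}\W^{i-\delta+|\nu|}(X,K\otimes D_\nu).
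\end{align*}
Let $\kappa=\emptyset$ and $U=G$. For each $\nu$ even in $\lambda$, choose a class
\[
\phi(\nu)\in\W^{\delta-|\nu|}_{Y_\nu}(G,\omega\otimes L\otimes D_\nu)
\]
which restricts to a generator on $C_\nu$. Such classes exist, and for any choice the map $(x_\nu)\mapsto\sum x_\nu\cdot\phi(\nu)$ is an isomorphism as in the second line. In a Grassmannian, one can take for $\phi(\nu)$ the push-forward of the unit form of the desingularization of $Y_\nu$ used in~\cite{BC12}.
\end{coro}

\begin{proof}
The formulas follow from Corollary~\ref{general} and Lemma~\ref{interval}. A diagram $\nu$ even in $\lambda$ is reduced, so Proposition~\ref{fund} provides a class $\phi(\nu)$. In a Grassmannian, the desingularization is $g^{-1}(\Pi^\emptyset_\nu)$, and its unit form can be pushed forward with the stated twist by Lemma~\ref{canonical}.

The decomposition is natural for the inclusion $[\emptyset,\nu]\subset[\emptyset,\lambda]$. The space $\Theta_\mu([\emptyset,\nu])$ is a point unless $\mu\subset\nu$, so $\phi(\nu)$ has components only in the summands with $\mu\subset\nu$. Moreover
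\[
\Theta_\nu(\{\nu\})=\Theta_\nu([\emptyset,\nu])=\Theta_\nu([\emptyset,\lambda])=S^0,
\]
so the component of $\phi(\nu)$ in the summand $\nu$ is given by its restriction to $C_\nu$. The map in question is therefore triangular with invertible diagonal.
\end{proof}

\begin{rema}
Let $\lambda$ be the whole rectangle. A diagram is even in $\lambda$ exactly when the labels of its addable and removable boxes are all black. The differences between consecutive labels are the lengths of the boundary segments strictly inside the rectangle. So a diagram is even for some parity of $t$ exactly when these lengths are even, and that parity is then unique. This is the condition of~\cite{BC12}, and Corollary~\ref{schubert} gives their basis.
\end{rema}

\begin{exam}
Let $X=\Spec F$ for a field $F$, and consider the singular sixfold $Y=Y_{(3,2,1)}\subset\Gr(3,6)$. The diagrams of Figure~\ref{fig} have areas $0,4,5,5,5,6$. Hence
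\[
\W^0(Y)\cong\W(F)^2,\qquad\W^1(Y)\cong\W(F)^3,\qquad\W^2(Y)\cong\W(F),\qquad\W^3(Y)=0,
\]
and $\W^*(Y,\Delta)=0$. In particular, $Y$ has non-zero untwisted Witt classes of antisymmetric forms, whereas Grassmannians over a field have none \cite[\S7]{BC12}.
\end{exam}

\begin{coro}
Let $\cK$ be a simplicial complex with $d\geq1$ vertices. There is a union $Y$ of Schubert varieties in $\Gr_X(d,\cO_X^{2d})$ such that $\W^i(Y,\Delta^d)$ has the direct summand
\[
\big[\Sigma|\cK|\,,\,\Sigma^{i-d(d-1)/2}\,\bL(X,\cO)\big]
\]
for every $i$. Over a field $F$, each group $\W(F)/m\W(F)$, for $m\geq1$, is thus a direct summand of a Witt group of such a union. Over $\mathbb R$, this group is $\bbZ/m$.
\end{coro}

\begin{proof}
Take the standard flag, $t=d$ and $\mu=(d-1,\dots,1,0)$. The removable boxes of $\mu$ are black and its $d$ addable boxes are white. Identify the latter with the vertices of $\cK$, and let $Y$ be the union of the $Y_{\mu\cup S}$ for $S\in\cK$. Then $\Theta_\mu$ is the suspension of $|\cK|$, and Corollary~\ref{general} applies. For the last assertions, let $\cK$ triangulate a circle with a disc attached by a map of degree $m$, and use $\W^1(F)=0$.
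\end{proof}

The first half of Theorem~\ref{main} also extends the computation of Hermitian $\rK$-theory in~\cite{HX1}.

\begin{coro}
Let $G$ be a Grassmannian, and let $2m$ be the number of diagrams contained in $\lambda$ which are not even in $\lambda$. There is an equivalence of spectra
\[
\GW^{[i]}_{Y_\lambda}(G,\omega\otimes L\otimes K)\ \simeq\ \rK(X)^{m}\oplus\bigoplus_{\nu\text{ even in }\lambda}\GW^{[i-\delta+|\nu|]}(X,K\otimes D_\nu).
\]
\end{coro}

\begin{proof}
Use \eqref{dec1} with $E=\KQ$, and the adjunction in the proof of Proposition~\ref{compare}\,(a). A reduced $\mu\subset\lambda$ contributes the shifted Grothendieck--Witt spectrum of $\Pi=\Pi_{\mu,[\emptyset,\lambda]}$, twisted by $\omega_{\Pi/X}\otimes N_\mu\otimes K$. Here $\Pi$ is a product of $s=|A(\mu)\cap\lambda|$ projective line bundles, and the twist is odd on each of them. The case $s=0$ is that of the even diagrams. With an odd twist, the Grothendieck--Witt spectrum of a projective line bundle is the $\rK$-theory of its base \cite{Ro1,HX1}. So for $s\geq1$ we get $2^{s-1}$ copies of $\rK(X)$, while the block has $2^s$ members contained in~$\lambda$.
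\end{proof}

\begin{rema}
For Grassmannians, the hypotheses on $X$ in this section serve only to identify $\KW$-cohomology with Balmer's Witt groups. By Example~\ref{KW}, the first formula of Corollary~\ref{general} holds for symmetric L-groups over any regular base, including those where $2$ is not invertible. The second holds for Karoubi L-groups over any quasi-compact quasi-separated $\bbZ[\frac12]$-scheme. In the other cominuscule types, our proof builds explicit symmetric forms and so is specific to Witt theory. We do not prove an analogue of \eqref{dec1} there.
\end{rema}

\begin{thebibliography}{99}
\bibitem{BC09} P. Balmer and B. Calm\`es, \emph{Geometric description of the connecting homomorphism for Witt groups}, Doc. Math. \textbf{14} (2009).
\bibitem{BC12} P. Balmer and B. Calm\`es, \emph{Witt groups of Grassmann varieties}, J. Algebraic Geom. \textbf{21} (2012), 601--642.
\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.
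\bibitem{CF} B. Calm\`es and J. Fasel, \emph{Trivial Witt groups of flag varieties}, J. Pure Appl. Algebra \textbf{216} (2012).
\bibitem{CHN} B. Calm\`es, Y. Harpaz and D. Nardin, \emph{A motivic spectrum representing hermitian K-theory}, arXiv:2402.15136v2.
\bibitem{CH} B. Calm\`es and J. Hornbostel, \emph{Push-forwards for Witt groups of schemes}, Comment. Math. Helv. \textbf{86} (2011).
\bibitem{CK} L. Casian and Y. Kodama, \emph{On the cohomology of real Grassmann manifolds}, arXiv:1309.5520.
\bibitem{Ci} D.-C. Cisinski, \emph{Descente par \'eclatements en K-th\'eorie invariante par homotopie}, Ann. of Math. \textbf{177} (2013).
\bibitem{CD} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
\bibitem{De} M. Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974).
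\bibitem{Eh} C. Ehresmann, \emph{Sur la topologie de certaines vari\'et\'es alg\'ebriques r\'eelles}, J. Math. Pures Appl. \textbf{16} (1937).
\bibitem{Gi} S. Gille, \emph{The general d\'evissage theorem for Witt groups of schemes}, Arch. Math. \textbf{88} (2007).
\bibitem{Ho} M. Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. \textbf{305} (2017).
\bibitem{HX1} T. Huang and H. Xie, \emph{The connecting homomorphism for Hermitian K-theory: projective bundles and Grassmannians}, arXiv:2311.02318.
\bibitem{HX2} T. Huang and H. Xie, \emph{Hermitian K-theory of Lagrangian Grassmannians via reducible Gorenstein models}, arXiv:2508.07166.
\bibitem{HMX} T. Hudson, A. Martirosian and H. Xie, \emph{Witt groups of spinor varieties}, arXiv:2103.02963.
\bibitem{KSW} M. Karoubi, M. Schlichting and C. Weibel, \emph{Grothendieck--Witt groups of some singular schemes}, arXiv:2004.07779.
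\bibitem{KRO} H. Kolderup, O. R\"ondigs and P. A. {\O}stv{\ae}r, \emph{Hermitian K-theory and Milnor--Witt motivic cohomology over $\bbZ$}, arXiv:2509.16404.
\bibitem{Ko} J. Koll\'ar, \emph{A local version of the Kawamata--Viehweg vanishing theorem}, Pure Appl. Math. Q. \textbf{7} (2011).
\bibitem{Ma} A. Martirosian, \emph{Witt groups of maximal isotropic Grassmann bundles}, thesis, D\"usseldorf, 2021.
\bibitem{Ne} A. Nenashev, \emph{On the Witt groups of projective bundles and split quadrics: geometric reasoning}, J. K-Theory \textbf{3} (2009), 533--546.
\bibitem{PS} Zs. Patakfalvi and K. Schwede, \emph{Depth of F-singularities and base change of relative canonical sheaves}, J. Inst. Math. Jussieu \textbf{13} (2014).
\bibitem{Pr} R. A. Proctor, \emph{Bruhat lattices, plane partition generating functions, and minuscule representations}, European J. Combin. \textbf{5} (1984).
\bibitem{Ro1} H. Rohrbach, \emph{The projective bundle formula for Grothendieck--Witt spectra}, arXiv:2004.07588.
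\bibitem{Ro2} H. Rohrbach, \emph{Hermitian K-theory of Grassmannians}, arXiv:2309.14896.
\bibitem{Sc} M. Schlichting, \emph{Hermitian K-theory, derived equivalences and Karoubi's fundamental theorem}, J. Pure Appl. Algebra \textbf{221} (2017).
\bibitem{SX} S. Sood and C. Xu, \emph{On the Hermitian K-theory of Grassmannians}, arXiv:2504.03969.
\bibitem{TY} H. Thomas and A. Yong, \emph{A combinatorial rule for (co)minuscule Schubert calculus}, Adv. Math. \textbf{222} (2009).
\bibitem{Wei} C. Weibel, \emph{Homotopy algebraic K-theory}, Contemp. Math. \textbf{83} (1989).
\bibitem{We} M. Wendt, \emph{Oriented Schubert calculus in Chow--Witt rings of Grassmannians}, arXiv:1808.07296.
\bibitem{Ya} N. Yang, \emph{Split Milnor--Witt motives and its applications to fiber bundles}, arXiv:2011.00833.
\bibitem{Zi} M. Zibrowius, \emph{Witt groups of complex cellular varieties}, Doc. Math. \textbf{16} (2011).
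\end{thebibliography}

\end{document}
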